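\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\partial\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wk}{\rightharpoonup}

\title[Averaged time reversal with partial data]{Averaged time reversal in a closed domain:\\ partial data, non-convex walls and the optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider multiwave tomography in a smooth domain with a reflecting boundary. Stefanov and Yang inverted the measurement operator by a Neumann series built from averaged time reversal, for complete data, strictly convex domains and interior sources. They left the case of partial data open. We prove that the series converges exponentially for data on any open part of the boundary which geometrically controls the rays issued from the source. No convexity is needed, and the source may reach the boundary. For strictly convex domains, interior sources and observation sets with a smooth edge, the critical time for exponential convergence equals the critical time for Lipschitz stability. For non-convex domains, the ratio of these two times can be arbitrarily large.
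\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of the initial pressure in thermo- and photoacoustic tomography when the medium is enclosed by sound-hard walls. The energy of the wave is then conserved, and a single time reversal does not give a small error, however long one measures. Holman and Kunyansky \cite{HK} cut off the data smoothly and obtained, under spectral conditions, weak convergence as the measurement time $T$ tends to infinity.

Stefanov and Yang \cite{SY} averaged the sharp time reversal of \cite{SU} over the final time. Write the result as $\A_0\Lambda=\Id-\K_0$, where $\Lambda$ is the measurement operator. Their main result, \cite[Theorem~3]{SY}, is that $\|\K_0\|<1$, so that a Neumann series inverts $\Lambda$. It requires data on the whole boundary, a strictly convex domain $\Omega$, a source supported in a fixed $\Omega_0\Subset\Omega$, and that $2T$ exceed the length of the longest geodesic. For data on a part $\Gamma$ of $\bo$, they used mixed (Zaremba) conditions in the backward problem. They showed that this gives a parametrix away from the rays hitting the edge $\partial\Gamma$. The convergence of the series was observed numerically and posed as an open problem, see \cite[Section~8]{SY} and \cite{SY2}.

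Other iterations are known to converge with partial data. Acosta and Montalto \cite{AM} found a Neumann series for absorbing walls. Nguyen and Kunyansky \cite{NK} put the absorption in the backward problem only. They assume finite order of contact, and the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR} for all rays of length $T$. Chervova and Oksanen \cite{CO} analyzed a back and forth version of that method. It converges whenever there is uniqueness, and exponentially so when the rays from the source reach $\Gamma$ without reflection. Landweber's iteration was studied in \cite{SY2}. These results rest on dissipation or on the self-adjointness of the error operator. Averaged time reversal has neither, and to our knowledge the problem above has remained open.

Our starting point is that averaged time reversal is an orthogonal projection. Its error is the initial value of the Zaremba wave closest to the true Neumann wave in the mean energy norm, see Lemma~\ref{lem_proj}. If the error operator has norm one, there are therefore Neumann waves asymptotically equal to Zaremba waves. A bilinear Rellich identity shows that such waves have no energy at the non-diffractive points over $\Gamma$. This information can then be propagated by the \emph{Neumann} problem, which does not see $\partial\Gamma$. No theory of propagation for the Zaremba problem (for which see \cite{CR}) is needed, and $\Gamma$ can be any open set.

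We obtain the following results.
\begin{itemize}
\item Theorem~\ref{thm_main}: $\|\K_0\|<1$ if each generalized geodesic from $\bar\Omega_0$ meets $\Gamma$ non-diffractively for some $|t|<T$. The domain is any smooth one, contact of infinite order is allowed, and $\Omega_0$ can be all of $\Omega$. This solves the open problem and contains the contraction theorem of \cite{SY}.
\item Theorem~\ref{thm_iff}: if $\Omega$ is strictly convex, $\Omega_0\Subset\Omega$ and $\partial\Gamma$ is smooth, then the series converges exponentially as soon as $T$ exceeds the critical time for Lipschitz stability. No condition on the rays is assumed, and that time is optimal.
\item Theorem~\ref{thm_strong}: with no stability at all, the series converges in norm, for each source, to the part of it determined by the data. When $\Omega_0$ touches $\Gamma$, we prove this after inserting any relaxation factor less than one.
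\item Theorem~\ref{thm_ex}: Theorem~\ref{thm_iff} is false without convexity, even for complete data and constant speed in the plane.
\end{itemize}

\section{Preliminaries}

\subsection{The model}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected domain with smooth boundary. Let $g$ be a smooth metric and $c>0$ a smooth function on $\bar\Omega$. Set $P=-c^2\Delta_g$, $\Box=\partial_t^2+P$ and $M=\R\times\bar\Omega$. Gradients, distances, geodesics and the outer unit normal $\nu$ refer to the metric $c^{-2}g$. Integrals and divergences in $\Omega$ are taken with respect to $c^{-2}\dd\mathrm{Vol}_g$, so that $P=-\Div\nabla$. On $\bo$ we use the measure for which the divergence theorem holds.

Fix $T>0$ and a non-empty relatively open set $\Gamma\subset\bo$. Given a source $f$, let $u$ solve
\begin{equation}\label{wave}
\Box u=0\ \text{ in }\R\times\Omega,\qquad \partial_\nu u|_{\partial M}=0,\qquad (u,u_t)|_{t=0}=(f,0).
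\end{equation}
Then $u$ is even in $t$. The data are $\Lambda f=u|_{(0,T)\times\Gamma}$. Throughout, $u$ and $u_k$ denote the solutions with sources $f$ and $f_k$.

\subsection{Function spaces}
Let $H_N=H^1(\Omega)/\mathbf{C}$, with the norm $\|f\|=\|\nabla f\|_{L^2}$. By Poincar\'e's inequality,
\[
H_Z=\{f\in H^1(\Omega);\ f|_\Gamma=0\}
\]
can be viewed as a closed subspace of $H_N$. The Dirichlet form on $H^1(\Omega)$ and on $H_Z$ defines the Neumann and the Zaremba realizations of $P$. The corresponding wave groups $\mathbf U_N(t)$ and $\mathbf U_Z(t)$ are unitary on $\mathcal H_N=H_N\oplus L^2$ and on $\mathcal H_Z=H_Z\oplus L^2$. We call their orbits Neumann and Zaremba waves, and we write $\mathbf u=(u,u_t)$. Let $\mathbf\Pi:\mathcal H_N\to\mathcal H_Z$ be the orthogonal projection.

The source belongs to one of the following closed subspaces $X$ of $H_N$:
\begin{itemize}
\item $X=H_D(\Omega_0)$, the closure of $C_0^\infty(\Omega_0)$, for any non-empty open $\Omega_0\subset\Omega$;
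\item $X=H_N$. In this case we set $\Omega_0=\Omega$ and use representatives with mean zero. The missing constant can be read off from $\Lambda f(0)=f|_\Gamma$.
\end{itemize}
Let $\Pi_0:H_N\to X$ be the orthogonal projection. If $f_k\wk0$ in $X$, then $f_k\to0$ in $L^2$, hence $u_k\to0$ in $L^2_{\rm loc}(M)$.

\subsection{The Rellich identity}
Set $L(a,b)=\langle\nabla a,\nabla\bar b\rangle-a_t\bar b_t$ and $a^\sharp=(-a_t,\nabla a)$. Let $\omega$ be a real smooth function on $\partial M$, bounded together with its derivatives. Extend $\omega\nu$ to a vector field $Y$ supported near $\supp\omega$. In the space-time divergence of
\[
(Ya)\bar b^\sharp+(Y\bar b)a^\sharp-L(a,b)Y,
\]
second derivatives occur only through $\Box a$ and $\Box b$. Hence, for $a,b$ of class $H^2$ near $\supp Y$,
\begin{multline}\label{rellich}
\Big|\int_{\partial M}\omega\big(\partial_\nu a\,\partial_\nu\bar b+a_t\bar b_t-\langle\nabla'a,\nabla'\bar b\rangle\big)\Big|\\
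\le C\int_{\supp Y}\big(|\nabla_{t,x}a|+|\Box a|\big)\big(|\nabla_{t,x}b|+|\Box b|\big),
\end{multline}
where $\nabla'$ is the gradient on $\bo$. This is the polarized form of the classical multiplier estimate, see \cite{LLT}.

\section{Uniqueness, stability and geometric control}

\subsection{Uniqueness and stability}
Let $X_0$ be the space of those $f\in X$ for which $\Lambda f$ is constant. When $X=H_D(\Omega_0)$, that constant is zero. By Tataru's theorem \cite{Ta95}, $\Lambda f=0$ implies that $f(x)=0$ for $\dist(x,\Gamma)<T$, see \cite[Theorem~1]{SY}. Therefore
\begin{equation}\label{uniq}
\dist(x,\Gamma)<T\ \text{ for all }x\in\Omega_0\quad\Longrightarrow\quad X_0=\{0\}.
\end{equation}
For $\Omega_0\Subset\Omega$, we call the problem \emph{stable in time $T$} if
\begin{equation}\label{stab}
\|f\|\le C\|\Lambda f\|_{H^1((0,T)\times\Gamma)},\qquad f\in H_D(\Omega_0),
\end{equation}
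where the right-hand side is allowed to be infinite.

\subsection{Generalized bicharacteristics}
We use the calculus $\Psi_b$, the boundary wave front set $\WF_b$ and the class $\mathcal N$ of normally regular distributions on $M$ from \cite[Section~18.3]{H}. Operators in $\Psi_b^0$ with compactly supported kernels are bounded on $L^2$ and preserve $\mathcal N$. Solutions of $\Box z=F\in\mathcal N$ belong to $\mathcal N$. An element of $\mathcal N$ with empty $\WF_b$ is smooth up to the boundary.

Let $\tau$ be dual to $t$, and let $\xi'$ denote covectors on $\bo$. The compressed characteristic set $\Sigma$ consists of the null covectors over the interior of $M$, and of the hyperbolic ($|\xi'|<|\tau|$) and glancing ($|\xi'|=|\tau|$) points of $T^*\partial M\setminus0$. Generalized bicharacteristics are continuous curves in $\Sigma$, which we parametrize by $t$. They need not be determined by one of their points. We need two facts about them.

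\smallskip
\noindent(P1) (\cite[Section~24.3]{H}) Each point of $\Sigma$ lies on a generalized bicharacteristic. Each of those extends to all $t\in\R$, and two of them can be joined at a common point. The ones with $|\tau|=1$ form a compact set under locally uniform convergence.

\smallskip
\noindent(P2) (Melrose and Sj\"ostrand \cite{MS}) If $z\in\mathcal N$ and $\partial_\nu z=0$ on $\partial M$, then $\WF_b(z)\setminus\WF_b(\Box z)$ is contained in $\Sigma$, and it is a union of maximal generalized bicharacteristics in $\Sigma\setminus\WF_b(\Box z)$.

\smallskip
Following \cite{BLR}, we call a point of $\Sigma$ over $\partial M$ \emph{non-diffractive} if it is hyperbolic, or if it is glancing and the corresponding geodesic of a smooth extension of the metric leaves $\bar\Omega$ at arbitrarily small positive or negative times.

\begin{definition}\label{def_gcc}
We say that $\Gamma$ controls $\Omega_0$ in time $T$ if every generalized bicharacteristic lying over $\bar\Omega_0$ at $t=0$ passes through a non-diffractive point over $(-T,T)\times\Gamma$.
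\end{definition}

For strictly convex $\Omega$ and $\Omega_0\Subset\Omega$, this is the stability condition of \cite[Definition~1]{SY}. For $\Gamma=\bo$ and any $\Omega$, it holds if no geodesic segment of length $2T$ in $\bar\Omega$ has its midpoint in $\bar\Omega_0$.

\section{Averaged time reversal as an orthogonal projection}

We first recall the method of \cite{SY}. For $0<t_0\le T$, let $\phi$ be the function of least Dirichlet norm equal to $\Lambda f(t_0)$ on $\Gamma$. Let $v$ be the finite energy solution of
\[
\left\{
\begin{array}{rcll}
\Box v&=&0&\text{in }(0,t_0)\times\Omega,\\
v&=&\Lambda f&\text{on }(0,t_0)\times\Gamma,\\
\partial_\nu v&=&0&\text{on }(0,t_0)\times(\bo\setminus\Gamma),\\
(v,v_t)|_{t=t_0}&=&(\phi,0),
\end{array}\right.
\]
understood weakly, with test functions in $H_Z$. Set $A(t_0)\Lambda f=v(0)$. The solution exists and is unique, since $u-v$ is the Zaremba wave with Cauchy data $\mathbf\Pi\mathbf u(t_0)$ at $t=t_0$. Thus $A(t)\Lambda=\Id-K(t)$ with
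\[
K(t)f=\pi_1\mathbf U_Z(-t)\mathbf\Pi\,\mathbf U_N(t)(f,0),
\]
where $\pi_1$ takes the first component. Clearly $\|K(t)\|\le1$.

Fix any weight $\chi\in L^1(0,T)$ with $\chi>0$ a.e.\ and $\int\chi=1$. Define
\[
\A=\int_0^T\chi(t)A(t)\dd t,\quad \K=\int_0^T\chi(t)K(t)\dd t,\quad \A_0=\Pi_0\A,\quad \K_0=\Pi_0\K|_X.
\]
Then $\A_0\Lambda=\Id-\K_0$ on $X$, and
\begin{equation}\label{partial}
\sum_{j=0}^{m-1}\K_0^j\A_0\Lambda f=f-\K_0^mf.
\end{equation}

\begin{lemma}\label{lem_proj}
Let $f\in H_N$, and let $w$ be the Zaremba wave with Cauchy data $(\K f,0)$ at $t=0$. Then
\begin{equation}\label{pyth}
\delta(f)^2:=\|f\|^2-\|\K f\|^2=\frac12\int_{-T}^T\chi(|t|)\,\|\mathbf u(t)-\mathbf w(t)\|^2_{\mathcal H_N}\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Set $\mathbf W(t)=\mathbf U_Z(-t)\mathbf\Pi\mathbf u(t)$. The map $(f_1,f_2)\mapsto(f_1,-f_2)$ commutes with $\mathbf\Pi$ and reverses both groups. Hence the first component of $\mathbf W$ is even in $t$ and the second one is odd. The mean of $\mathbf W$ with respect to $\frac12\chi(|t|)\dd t$ is therefore $(\K f,0)$. Since
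\[
(\mathbf u(t),\mathbf w(t))_{\mathcal H_N}=(\mathbf W(t),(\K f,0))_{\mathcal H_Z},
\]
the mean of the left-hand side is $\|\K f\|^2$. Now expand the square in \eqref{pyth} and use conservation of energy.
\end{proof}

The same computation shows that $\mathbf u-\mathbf w$ is orthogonal in the mean to every Zaremba wave, so $\mathbf w$ is the projection of $\mathbf u$ onto those waves.

Let $f_k\wk0$ in $X$ and $\delta(f_k)\to0$. The functions $\|\mathbf u_k(t)-\mathbf w_k(t)\|$ are uniformly bounded. By \eqref{pyth} they tend to zero in measure, because $\chi>0$ a.e. Also, $u_k$ and $w_k$ tend to zero in $L^2_{\rm loc}(M)$. Thus
\begin{equation}\label{close}
u_k-w_k\to0\quad\text{in }H^1((-T,T)\times\Omega).
\end{equation}

\begin{lemma}\label{lem_seq}
(a) For $f\in X$, the conditions $\delta(f)=0$, $f\in X_0$ and $\K_0f=f$ are equivalent.

(b) If $X_0=\{0\}$ and $\|\K_0\|=1$, then there are $f_k\in X$ with $\|f_k\|=1$, $f_k\wk0$ and $\delta(f_k)\to0$.
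\end{lemma}

\begin{proof}
If $\delta(f)=0$, then $u-w$ is constant for $|t|<T$, hence so is $\Lambda f$. If $\Lambda f$ is constant, we subtract that constant from $u$ and get a Zaremba wave for $|t|<T$. Then $K(t)f=f$ for $0<t<T$, so $\K_0f=f$. The last condition gives $\|\K f\|\ge\|f\|$, i.e., $\delta(f)=0$.

For (b), choose unit vectors $f_k\wk f$ with $\|\K_0f_k\|\to1$. Then $\delta(f_k)\to0$. By \eqref{pyth}, $\delta$ is a continuous seminorm, hence weakly lower semicontinuous. So $\delta(f)=0$, and $f=0$ by (a).
\end{proof}

\section{Convergence of the Neumann series}

The next theorem is the main result. No regularity of $\partial\Gamma$ or of $\partial\Omega_0$ is assumed.

\begin{theorem}\label{thm_main}
(a) If $\Gamma$ controls $\Omega_0$ in time $T$, then $\|\K_0\|_{\mathcal L(X)}<1$. Consequently,
\begin{equation}\label{series}
f=\sum_{m=0}^\infty\K_0^m\A_0\Lambda f,\qquad f\in X,
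\end{equation}
and the error after $m$ terms is at most $\|\K_0\|^m\|f\|$.

(b) If some transversally reflected unit speed geodesic $\gamma$ with $\gamma(0)\in\Omega_0$ misses $\bar\Gamma$ for $|t|<T$, then $1$ is in the spectrum of $\K_0$, and $\|\K_0^m\|=1$ for all $m$.
\end{theorem}

\begin{proof}
Under the assumption in (a), each point of $\bar\Omega_0$ is joined to $\Gamma$ by a curve of length less than $T$. So $X_0=\{0\}$ by \eqref{uniq}. If $\|\K_0\|=1$, Lemma~\ref{lem_seq} gives unit vectors $f_k\wk0$ with $\delta(f_k)\to0$. Lemma~\ref{lem_main} below shows that there is no such sequence. Hence $\|\K_0\|<1$, and \eqref{partial} completes the proof of (a). Part (b) follows from Lemma~\ref{lem_go} below by letting $T'\to T$.
\end{proof}

\begin{remark}
The statement of \cite[Theorem~3]{SY} also mentions that $\K_0$ is compact. This is not used there, and we do not claim it: the principal symbol of $\K_0$ computed in \cite[Section~6]{SY} does not vanish in general.
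\end{remark}

Even in a convex domain, Theorem~\ref{thm_main} does not settle the effect of rays which meet $\bar\Gamma$ on its edge only. The diameter joining the ends of a half circle is such a ray, for all $T$. The next theorem makes no assumption on the rays.

\begin{theorem}\label{thm_iff}
Let $\bo$ be strictly convex, let $\Omega_0\Subset\Omega$, and let $\Gamma$ be an open subset of $\bo$ with smooth, possibly empty, boundary.

(a) If the problem is stable in some time $T'<T$, then $\|\K_0\|<1$.

(b) If it is not stable in time $T$, then $1$ is in the spectrum of $\K_0$, and $\|\K_0^m\|=1$ for all $m$.
\end{theorem}

Thus the critical times for \eqref{stab} and for the exponential convergence of \eqref{series} coincide, whatever the weight is. We do not assert contraction at the critical time itself.

\begin{proof}
In case (a) we have $X_0=\{0\}$. If $\|\K_0\|=1$, take $f_k$ as in Lemma~\ref{lem_seq}(b). By Proposition~\ref{pr_edge}(a) below, $\Lambda f_k\to0$ in $H^1((0,T')\times\Gamma)$. This contradicts stability.

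In case (b), there are unit vectors $f_k\wk f$ with $\Lambda f_k\to0$ in $H^1((0,T)\times\Gamma)$. Then $\Lambda f=0$, so $\K_0f=f$. If $f\ne0$, we are done. If $f=0$, then $f_k-\K_0f_k\to0$ by Proposition~\ref{pr_edge}(b).
\end{proof}

Without stability, the series still converges for each source. The corresponding results for the self-adjoint iterations are in \cite{CO,SY2}.

\begin{theorem}\label{thm_strong}
Let $\Omega$, $\Gamma$ and $T$ be arbitrary, and let $0<\theta\le1$. If $\theta=1$, assume that $\dist(\Omega_0,\Gamma)>0$. Then for every $f\in X$, the series
\[
\sum_{m=0}^\infty(\Id-\theta\A_0\Lambda)^m\,\theta\A_0\Lambda f
\]
converges in $X$ to the orthogonal projection of $f$ onto $X\ominus X_0$. In particular, it converges to $f$ under the condition in \eqref{uniq}.
\end{theorem}

\begin{proof}
Set $S=(1-\theta)\Id+\theta\K_0$, so that the partial sums are $f-S^mf$. We claim that
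\begin{equation}\label{halp}
\|f-Sf\|^2\le C\big(\|f\|^2-\|Sf\|^2\big).
\end{equation}
For $\theta<1$, this follows from $\|\K_0\|\le1$ and the identity
\[
\|Sf\|^2=(1-\theta)\|f\|^2+\theta\|\K_0f\|^2-\theta(1-\theta)\|f-\K_0f\|^2.
\]
For $\theta=1$, let $d=\min(T,\dist(\Omega_0,\Gamma))$. For $|t|<d$, $u$ vanishes on $\Gamma$, so $u-w$ is a Zaremba wave with energy $\|f-\K f\|^2$. By \eqref{pyth},
\[
\|f-\K_0f\|^2\int_0^d\chi\le\|f-\K f\|^2\int_0^d\chi\le\delta(f)^2\le\|f\|^2-\|\K_0f\|^2.
\]

The rest is Halperin's argument \cite{Ha}. Since $\|S^mf\|$ decreases, \eqref{halp} gives $S^m(\Id-S)f\to0$. Hence $S^m\to0$ strongly on the closure of the range of $\Id-S$. Because $\|S\|\le1$, the orthogonal complement of that range is $\Ker(\Id-S^*)=\Ker(\Id-S)$. This kernel is $X_0$ by Lemma~\ref{lem_seq}.
\end{proof}

\section{Propagation along rays and the main lemma}

\subsection{Propagation of compactness}
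The scheme of this section is that of \cite{BLR,BG97}, with Lemma~\ref{lem_nd} in place of a boundary observation. We derive the propagation statement from (P2), in order to allow contact of infinite order.

Fix a sequence $f_k\wk0$ in $X$. All operators below have compactly supported kernels. We will use the following principle.

\smallskip
\noindent(C) Let $f\mapsto z(f)\in\mathcal N$ be linear and continuous from $X$ to $L^2_{\rm loc}(M)$. Let $B\in\Psi_b^0$ have microsupport disjoint from $\WF_b(z(f))$ for every $f$. Then $Bz(f_k)\to0$ in $L^2$.

\smallskip
Indeed, $Bz(f)$ is smooth for each $f$. By the closed graph theorem, $f\mapsto Bz(f)$ is bounded into $H^1$, hence compact into $L^2$.

Let $D\subset\Sigma$ be the closed conic set defined as follows: $q\notin D$ if $B\partial_tu_k\to0$ in $L^2$ for some $B\in\Psi_b^0$ elliptic at $q$. Then
\begin{equation}\label{offD}
B\partial_tu_k\to0\ \text{ in $L^2$ whenever the microsupport of $B$ misses $D$.}
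\end{equation}
To see this, use microlocal parametrices to write $B=\sum E_jB_j+B'$. Here the sum is finite, $E_j\in\Psi_b^0$, $B_j\partial_tu_k\to0$, and the microsupport of $B'$ misses $\Sigma$. Then apply (P2) and (C) to $B'$.

\begin{lemma}\label{lem_prop}
If $D$ is empty, then $\|f_k\|\to0$. Each point of $D$ lies on a generalized bicharacteristic which stays in $D$ for all $t\in\R$.
\end{lemma}

\begin{proof}
If $D=\emptyset$, then $\partial_tu_k\to0$ in $L^2_{\rm loc}(M)$. For $\varphi\in C_0^\infty(\R)$, equation \eqref{wave} gives
\[
\int\varphi(t)L(u_k,u_k)=\int\varphi'(t)\,\partial_tu_k\,\bar u_k\to0.
\]
So the energy of $u_k$ tends to zero.

Let $q\in D$ lie over $t=t_0$, and let $t_1<t_0$. Let $G$ be the set of points reached at time $t_1$ by the generalized bicharacteristics through $q$. It is compact by (P1). We claim that $G$ meets $D$.

Assume not. Choose $B\in\Psi_b^0$ with microsupport disjoint from $D$, and microlocally equal to $\Id$ in an open conic neighborhood $V$ of $G$. By (P1), there are $\eps>0$ and a conic neighborhood $V_0\subset\{t>t_1+\eps\}$ of $q$, such that each generalized bicharacteristic meeting $V_0$ lies in $V$ for $|t-t_1|\le\eps$. Let $\vartheta(t)$ be smooth, equal to $0$ for $t\le t_1-\eps$ and to $1$ for $t\ge t_1+\eps$. Let $E$ be the forward solution operator of the Neumann problem. Then
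\[
\vartheta u=E\big(2\vartheta'Bu_t+\vartheta''u\big)+z(f),\qquad z(f):=E\big(2\vartheta'(\Id-B)u_t\big).
\]
For $f=f_k$, the first term tends to zero in $H^1_{\rm loc}(M)$, by \eqref{offD} and the energy estimate. A generalized bicharacteristic through $V_0$ never meets $\WF_b(\Box z(f))$, and $z(f)=0$ for $t<t_1-\eps$. By (P2), $\WF_b(z(f))$ misses $V_0$ for all $f$. Now (C), applied to $\partial_tz(f)$, shows that $q\notin D$. This contradiction proves the claim.

The same argument works for $t_1>t_0$. Joining such pieces, we get for each integer $j\ge1$ a generalized bicharacteristic through $q$ which is in $D$ at all times $t_0+i/j$, $i\in\mathbf Z$. By (P1), a subsequence converges as $j\to\infty$. The limit lies in the closed set $D$.
\end{proof}

\subsection{Non-diffractive points}

\begin{lemma}\label{lem_nd}
If $\delta(f_k)\to0$, then $D$ contains no non-diffractive point over $(-T,T)\times\Gamma$.
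\end{lemma}

\begin{proof}
Let $w_k$ be as in Lemma~\ref{lem_proj}, and let $0\le\omega\in C_0^\infty((-T,T)\times\Gamma)$. Apply \eqref{rellich} with $a=w_k-u_k$ and $b=w_k$. On $\Gamma$ we have $b=0$ and $\partial_\nu a=\partial_\nu w_k$. By \eqref{close},
\begin{equation}\label{key}
\int_{\partial M}\omega|\partial_\nu w_k|^2\le C\|u_k-w_k\|_{H^1}\|w_k\|_{H^1}\to0,
\end{equation}
with norms taken over $(-T,T)\times\Omega$. To justify the integrations by parts here and below, convolve both waves in $t$, which makes them smooth up to $\Gamma$. The same inequality with $u_k$ replaced by $0$ allows us to pass to the limit.

Let $q$ be a non-diffractive point over $(-T,T)\times\Gamma$. Take boundary normal coordinates near it, with $\Omega=\{x^n>0\}$, and extend the coefficients smoothly. After a conjugation by the square root of the density, $\Box=D_n^2-R(x,D_t,D_{x'})$ is symmetric with respect to the Lebesgue measure. Let $p$ be its principal symbol.

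Extend $w_k$ by zero to $x^n<0$. The extensions tend weakly to zero in $H^1$ of the chart. Let $\mu$ be the $H^1$ microlocal defect measure \cite{G} of a subsequence. By \eqref{key}, $\Box$ applied to the extension tends to zero in $H^{-1}_{\rm loc}$. Hence
\[
\supp\mu\subset\{p=0,\ x^n\ge0\}.
\]
Since $(\tau,\xi')\ne0$ there, we may also test $\mu$ with polynomials in $D_n$ whose coefficients are tangential operators.

Let $A=A_1+A_0D_n$, with $A_j$ tangential of order $j$. Green's formula in $x^n>0$ gives
\[
\big|([\Box,A]w_k,w_k)\big|=\big|(A_0\partial_nw_k,\partial_nw_k)_{L^2(x^n=0)}\big|\to0.
\]
The term with $D_n^2$ on the left can be integrated by parts with no boundary contribution. It follows that $\int\{p,a\}\dd\mu=0$ for $a=a_1+a_0\xi_n$. Division by $p$ extends this to all symbols $a$ of degree one which are polynomial in $\xi_n$, because $\{p,bp\}=0$ on $\supp\mu$. By the Weierstrass theorem, it then holds for all $a$ homogeneous of degree one and supported over the chart. Thus $\supp\mu$ is invariant under the Hamilton flow of $p$ in the chart.

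Since $q$ is non-diffractive, the bicharacteristics through the zeros of $p$ above $q$ enter $x^n<0$ within the chart. The same is true for all nearby zeros. These form an open set which misses $\supp\mu$ and does not depend on the subsequence. So there is a tangential operator $B_0$ of order zero, microlocally equal to $\Id$ near $q$, with $B_0\partial_tw_k\to0$ in $L^2$. By \eqref{close}, $B_0\partial_tu_k\to0$ as well. Finally, $\WF_b((\Id-B_0)u_t)$ misses a fixed neighborhood of $q$ for all $f$, so (C) gives $q\notin D$.
\end{proof}

We can now prove the main lemma.

\begin{lemma}\label{lem_main}
Let $\Gamma$ control $\Omega_0$ in time $T$. If $f_k\wk0$ in $X$ and $\delta(f_k)\to0$, then $\|f_k\|\to0$.
\end{lemma}

\begin{proof}
Otherwise $D$ contains a complete generalized bicharacteristic, by Lemma~\ref{lem_prop}. At $t=0$ it lies over $\bar\Omega_0$, because $\partial_tu_k=0$ where $\dist(x,\Omega_0)>|t|$. Hence it passes through a non-diffractive point over $(-T,T)\times\Gamma$. This contradicts Lemma~\ref{lem_nd}.
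\end{proof}

\subsection{Lower bounds by geometric optics}
The next lemma is a form of the sign rule in \cite[Section~6]{SY}.

\begin{lemma}\label{lem_go}
Let $T'\le T$, and let $\gamma:[-T',T']\to\bar\Omega$ be a unit speed geodesic with $\gamma(0)\in\Omega_0$, broken by finitely many transversal reflections, none of them on $\partial\Gamma$. Let $J$ be the set of $t\in(0,T')$ for which each of $\gamma|_{[0,t]}$ and $\gamma|_{[-t,0]}$ reflects on $\Gamma$ an even number of times. Then
\[
\inf_{f\in X,\ \|f\|=1}\|f-\K_0f\|\le2\int_{(0,T)\setminus J}\chi(t)\dd t.
\]
\end{lemma}

\begin{proof}
Let $f_k\in C_0^\infty(\Omega_0)$ be normalized Gaussian wave packets concentrating at $(\gamma(0),\dot\gamma(0))$. We use the Gaussian beam construction with reflections \cite{Ra}. Up to $o(1)$ in energy, $u_k$ is the sum of two beams following $\gamma(t)$ and $\gamma(-t)$. The Zaremba wave $\tilde w_k$ with data $(f_k,0)$ is the sum of the same beams, except that each one changes its sign at every reflection on $\Gamma$. Hence, for a.e.\ $t\in J$,
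\[
\|f_k-K(t)f_k\|\le\|\tilde{\mathbf w}_k(t)-\mathbf u_k(t)\|\to0.
\]
The left-hand side is at most $2$ for all $t$. Multiply by $\chi$, integrate and apply $\Pi_0$.
\end{proof}

\section{The edge of $\Gamma$}

In this section we make the assumptions of Theorem~\ref{thm_iff} and complete its proof.

\begin{proposition}\label{pr_edge}
Let $f_k\wk0$ in $H_D(\Omega_0)$.

(a) If $\delta(f_k)\to0$, then $\Lambda f_k\to0$ in $H^1((0,T')\times\Gamma)$ for all $T'<T$.

(b) If $\Lambda f_k\to0$ in $H^1((0,T')\times\Gamma)$ for all $T'<T$, then $\|f_k-\K f_k\|\to0$.
\end{proposition}

The difficulty is that the trace of $u_k$ may concentrate within a few wavelengths of $\partial\Gamma$, where Zaremba waves are singular. We control that zone by a Morawetz estimate and a rescaling argument.

\subsection{Hyperbolic cutoffs}
For $S\subset\bo$, write $\|\cdot\|_S$ for the norm in $L^2(\R\times S)$. For $z$ defined on $\R\times\Omega$, set
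\[
\|z\|_*^2=\|z\|_{H^1}^2+\|\Box z\|_{L^2}^2.
\]
If this is finite, Green's formula
\begin{equation}\label{green}
(\partial_\nu z,\zeta)_{\partial M}=\int_M\big(L(z,\zeta)-\Box z\,\bar\zeta\big),\qquad\zeta\in H^1(M),
\end{equation}
defines $\partial_\nu z\in H^{-1/2}(\partial M)$, with norm at most $C\|z\|_*$. Let $\mathcal Z$ consist of those $z$ which vanish on $\R\times\Gamma$, and for which \eqref{green} is zero whenever $\zeta$ vanishes on $\R\times\Gamma$. It contains $\varphi(t)w$ for each Zaremba wave $w$ and each $\varphi\in C_0^\infty(\R)$.

For $0<h\le1$, we say that a function \emph{has frequency $1/h$} if its Fourier transform in $t$ is supported in $1\le h|\tau|\le2$. Every function is the sum of a part with $|\tau|<1$ and of parts with frequencies $1/h=1,2,4,\dots$. This sum is orthogonal for all the norms above, and it preserves $\mathcal Z$.

By strict convexity, glancing points lie on gliding rays only. Hence the rays from $\bar\Omega_0$ reflect transversally. By compactness, there is $\kappa<1$ such that $|\xi'|\le\kappa|\tau|$ at all of their reflections with $|t|\le T$. Fix $\kappa<\kappa_1<\kappa_2<1$ and smooth functions $0\le q_j\le1$ on $[0,\infty)$ with
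\[
q_1=1\text{ near }[0,\kappa],\quad\supp q_1\subset[0,\kappa_1),\qquad q_2=1\text{ on }[0,\kappa_2],\quad\supp q_2\subset[0,1).
\]
Set $Q_j=q_j(|D'|/|D_t|)$, where $|D'|^2=(\nabla')^*\nabla'$ on $\bo$. These are self-adjoint operators commuting with time translations. Away from low frequencies, they are pseudodifferential of order zero.

Fix $\psi\in C_0^\infty(\R\setminus0)$ equal to $1$ near $1\le|\tau|\le2$. At frequency $1/h$, $Q_j$ acts as $Q_j\psi(hD_t)$. By the functional calculus, this is a semiclassical operator with the compactly supported principal symbol
\[
m_j(\tau,\xi')=\psi(\tau)\,q_j(|\xi'|/|\tau|).
\]
In particular, its kernel satisfies
\begin{equation}\label{kernel}
|(h\partial)^\alpha Q_j(p,p')|\le C_{\alpha,N}\,h^{-n}\big(1+\dist_{\partial M}(p,p')/h\big)^{-N}.
\end{equation}

\begin{lemma}\label{lem_hyp}
We have $\|Q_jz\|_{H^1(\partial M)}+\|Q_j\partial_\nu z\|_{\bo}\le C\|z\|_*$, with no boundary condition imposed on $z$.
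\end{lemma}

\begin{proof}
For $|\tau|<1$ this follows from the trace theorem and \eqref{green}. Let $z$ have frequency $1/h$. Let $Q_j$ act on $z$ in a collar of $\bo$, independently of the normal variable, and set $a=Q_jz$. The commutator $[\Box,Q_j\psi(hD_t)]$ is uniformly bounded from $H^1$ to $L^2$. Hence $a$ is of class $H^2$ near $\partial M$, and \eqref{rellich} with $b=a$, $\omega=1$ gives
\[
\|\partial_\nu a\|_{\bo}^2+\|a_t\|_{\bo}^2-\|\nabla'a\|_{\bo}^2\le C\|z\|_*^2.
\]
By the support property of $q_j$, $\|\nabla'a\|_{\bo}\le\kappa'\|a_t\|_{\bo}$ with some $\kappa'<1$. It remains to sum over $h$.
\end{proof}

Let $\varphi\in C_0^\infty(-T,T)$. By (P2), the wave front set of $\varphi u|_{\partial M}$ is contained in $\{|\xi'|\le\kappa|\tau|\}$. By the closed graph theorem, $f\mapsto(\Id-Q_1)(\varphi u|_{\partial M})$ is then bounded into every $H^N(\partial M)$. Together with Lemma~\ref{lem_hyp}, this shows that $f\mapsto\varphi u|_{\partial M}$ is bounded into $H^1(\partial M)$. If $f_k\wk0$, then $\varphi u_k\to0$ in $L^2(\partial M)$, and interpolation gives
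\begin{equation}\label{hypu}
(\Id-Q_1)(\varphi u_k|_{\partial M})\to0\quad\text{in }H^N(\partial M)\text{ for all }N.
\end{equation}

\subsection{A Morawetz estimate}
Let $r=\dist(x,\partial\Gamma)$. Near $\partial\Gamma$ we use coordinates $(y_1,y_2,x'')$, where $y_2\ge0$ is the distance to $\bo$, $y_1$ is the signed distance to $\partial\Gamma$ in $\bo$, and $x''\in\partial\Gamma$. There $\Gamma=\{y_2=0,\ y_1>0\}$, and the metric and the measure are products up to errors $O(|y|)$. If $\partial\Gamma=\emptyset$, we set $r=\infty$, and the next two lemmas are trivial.

\begin{lemma}\label{lem_mor}
If $z\in\mathcal Z$ has frequency $1/h$, then
\[
\int_{M\cap\{r<\rho\}}|z|^2\le C\rho^3\|z\|_*^2\qquad\text{for all }\rho>0,
\]
with $C$ independent of $h$ and $\rho$.
\end{lemma}

\begin{proof}
We may assume that $z$ is real and $\rho$ is small. In this proof we replace $r$ by the comparable quantity $|y|$, and let $(r,\theta)$ be polar coordinates in the half-plane $y_2>0$. Since $z=0$ for $\theta=0$,
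\begin{equation}\label{wirt}
\int_0^\pi z_\theta^2\dd\theta\ge\frac14\int_0^\pi z^2\dd\theta.
\end{equation}
In particular, we have the Hardy inequality $\|z/r\|_{L^2}\le C\|z\|_*$.

We use a regularized Morawetz multiplier \cite{Mo}. Let $a=(\rho^2+r^2)^{1/2}$, and let $\eta(r)$ be a fixed cutoff equal to $1$ near $0$. Set $Y=\eta\,\nabla_ya\cdot\partial_y$ and $q=\eta\,\Delta_ya$. Uniformly in $\rho$,
\[
|Y|+|q-\Div Y|\le C,\qquad|q|+|\partial Y|\le C/r,\qquad|\partial q|\le C/r^2.
\]
The field $Y$ is smooth, and its flow preserves $\Omega$ and $\Gamma$. Since $Pz\in L^2$, the method of difference quotients along that flow shows that $Yz\in H^1$, with $Yz=0$ on $\Gamma$. We may therefore take $\zeta=Yz+qz/2$ in \eqref{green}. This gives
\[
\int_M\Big(\langle\nabla_{\nabla z}Y,\nabla z\rangle+\tfrac12(q-\Div Y)L(z,z)+\tfrac12z\langle\nabla z,\nabla q\rangle\Big)=\int_M\Box z\,\big(Yz+\tfrac12qz\big).
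\]
By Hardy's inequality, the right-hand side is $O(\|z\|_*^2)$. So are the middle term on the left, the errors made by freezing the metric and the measure at $y=0$, and all terms supported where $\eta\ne1$. Writing $z$ for $\eta z$ in the integrand, we obtain
\[
\int_{\R\times\partial\Gamma}\int_0^\infty\!\!\int_0^\pi\Big(a_{rr}z_r^2+\frac{a_r}{r^3}z_\theta^2+\frac12zz_r(\Delta_ya)_r\Big)\,r\dd\theta\dd r\le C\|z\|_*^2.
\]
Now use \eqref{wirt} and $z_r^2\ge zz_r/r-z^2/(4r^2)$, and integrate by parts in $r$. There is no contribution from $r=0$, since $z/r\in L^2$. The inner double integral is at least $\iint Wz^2\,r\dd\theta\dd r$, where
\[
W=-\frac{a_{rrr}}{2r}+\frac1{4r^2}\Big(\frac{a_r}r-a_{rr}\Big)-\frac14\Delta_y^2a.
\]
The first two terms equal $\frac32\rho^2a^{-5}$ and $\frac14a^{-3}$, while
\[
\Delta_y^2a=a^{-3}+6\rho^2a^{-5}-15\rho^4a^{-7}.
\]
Hence $W=\frac{15}4\rho^4a^{-7}$. This is positive, and at least $\rho^{-3}/4$ for $r<\rho$.
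\end{proof}

\subsection{Estimates at the scale of the wavelength}

\begin{lemma}\label{lem_edge}
Let $z\in\mathcal Z$ and $b\in L^2(\partial M)$ have frequency $1/h$. For $R\ge4$, let $E_R=\{x\in\bo;\ r\le Rh\}$. Then
\begin{equation}\label{e1}
h^{-1}\|Q_1z\|_{\Gamma\setminus E_R}+\|Q_1\partial_\nu z\|_{\bo\setminus(\Gamma\cup E_R)}\le CR^{-1}\|z\|_*.
\end{equation}
Moreover, for all $\eps>0$ and $R\ge4$, there are $h_0>0$ and $C'$ such that for $h<h_0$,
\begin{align}
h^{-1}\|Q_1z\|_{E_R}&\le\eps\|z\|_*+C'\|Q_2\partial_\nu z\|_{\bo},\label{e2}\\
\|Q_1b\|_{E_R}&\le\eps\|b\|_{\bo}+C'\|Q_1b\|_\Gamma.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
(i) Let $\sigma=(1+r/h)^{-2}$. Lemma~\ref{lem_mor} with $\rho=h,2h,4h,\dots$ gives $\|\sigma z\|_{L^2}^2\le Ch^3\|z\|_*^2$. We also have $\|\sigma z_t\|_{L^2}\le2h^{-1}\|\sigma z\|_{L^2}$ and $|\nabla\sigma|\le2\sigma/h$. Taking $\zeta=\sigma^2z$ in \eqref{green}, we get
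\begin{equation}\label{weight}
h^{-3}\|\sigma z\|_{L^2}^2+h^{-1}\|\sigma\nabla_{t,x}z\|_{L^2}^2\le C\|z\|_*^2.
\end{equation}
Apply the trace inequality in a collar of width $h$, and apply \eqref{green} to functions $\zeta\in H^1(\partial M)$ extended to such a collar. This yields
\[
\|\sigma z\|_{\bo}\le Ch\|z\|_*,\qquad|(\partial_\nu z,\zeta)|\le C\|z\|_*\big(\|\sigma^{-1}\zeta\|_{\bo}+h\|\sigma^{-1}\nabla_{t,x'}\zeta\|_{\bo}\big).
\]

The trace of $z$ is supported outside $\Gamma$, and points $p$, $p'$ on opposite sides of the edge are at distance at least $r(p)+r(p')$. So the bound for the first term in \eqref{e1} follows from \eqref{kernel} and Schur's test. For the second term, pair $Q_1\partial_\nu z$ with a function $\zeta_0$ of frequency $1/h$ supported outside $\Gamma\cup E_R$. Since $\partial_\nu z$ is supported over $\bar\Gamma$, we may take $\zeta$ to be $Q_1\zeta_0$ cut off to the $h$-neighborhood of $\Gamma$. By \eqref{kernel} again, the weighted norms of $\zeta$ above are at most $CR^{-1}\|\zeta_0\|_{\bo}$. This proves \eqref{e1}.

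(ii) Assume that \eqref{e2} fails. Then there are $h=h_k\to0$ and $z=z_k$ with
\[
\|z\|_*=1,\qquad\|Q_2\partial_\nu z\|_{\bo}\to0,\qquad h^{-1}\|Q_1z\|_{E_R}\ge\eps.
\]
Here we used Lemma~\ref{lem_hyp} to bound the left-hand side of \eqref{e2}. Let $p$ run over a maximal $h$-separated subset of $\R\times\partial\Gamma$. Let $B_p$ be the part of $\partial M$ within distance $(R+1)h$ of $p$, and let $\sigma_p=(1+\dist(\cdot,p)/h)^{-n-2}$. Then $\sum_p\sigma_p^2\le C\sigma^2$. Set
\begin{gather*}
\alpha_p=h^{-2}\|Q_1z\|^2_{L^2(B_p)},\qquad\gamma_p=\|\sigma_pQ_2\partial_\nu z\|_{\bo}^2,\\
\beta_p=h^{-3}\|\sigma_pz\|_{L^2}^2+h^{-1}\|\sigma_p\nabla_{t,x}z\|_{L^2}^2+\|\sigma_p\Box z\|_{L^2}^2.
\end{gather*}
We have $\sum\alpha_p\ge\eps^2$ and $\sum\gamma_p\to0$, while $\sum\beta_p\le C$ by \eqref{weight}. Hence we can choose $p=p_k$ with
\begin{equation}\label{pigeon}
\alpha_p>0,\qquad\beta_p=O(\alpha_p),\qquad\gamma_p=o(\alpha_p).
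\end{equation}

Take coordinates $(t,y,x'')$ centered at $p_k$, in which the metric is Euclidean at the origin, and dilate them by $1/h$. Let $Z_k$ be the dilated $z_k$, normalized so that the dilated $Q_1z_k$ has unit $L^2$ norm on the dilated $B_p$. By \eqref{pigeon}, $Z_k$ is bounded in $H^1$ with the weight $(1+|\cdot|)^{-n-2}$. The right-hand side of its wave equation is $O(h^{1/2})$ in the weighted $L^2$ space. So a subsequence converges weakly to a solution $Z$ of the flat wave equation in $y_2>0$, which lies in the same weighted space and has frequency $1$.

By the trace theorem and \eqref{green}, the Cauchy data of $Z_k$ on $y_2=0$ obey uniform polynomially weighted bounds, and converge to the Cauchy data $Z^0$, $Z^1$ of $Z$. These are tempered distributions with
\[
\supp Z^0\subset\{y_1\le0\},\qquad\supp Z^1\subset\{y_1\ge0\}.
\]
The dilated kernels of $Q_j$ converge to those of the Fourier multipliers $m_j(D)$, with the uniform bounds \eqref{kernel}. The normalization and \eqref{pigeon} therefore give
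\[
m_1(D)Z^0\ne0,\qquad m_2(D)Z^1=0.
\]

Write $\xi'=(\xi_1,\xi'')$. Let $q_3$ be smooth, equal to $1$ on $[0,\kappa_1]$ and supported in $[0,\kappa_2)$. Let $Q'$ be the multiplier $\psi(\tau)q_3(|\xi''|/|\tau|)$, which acts in $(t,x'')$ only. Then $Q'Z^1$ is supported in $y_1\ge0$. Its Fourier transform vanishes for small $|\xi_1|$, because that of $Z^1$ vanishes for $|\xi'|<\kappa_2|\tau|$. The Fourier transform of a tempered distribution on a half-line is the boundary value of a holomorphic function, so it cannot vanish on an interval unless it is zero. Pairing with test functions of $(t,x'')$, we conclude that $Q'Z^1=0$.

Thus the solution $Q'Z$ has zero Cauchy data on $\{y_2=0,\ y_1>0\}$ for all times. By Holmgren's theorem, $Q'Z=0$. Then $m_1(D)Z^0=m_1(D)Q'Z^0=0$, a contradiction. This proves \eqref{e2}.

(iii) If \eqref{e3} fails, we repeat the selection and the dilation with
\[
\alpha_p=\|Q_1b\|^2_{L^2(B_p)},\qquad\beta_p=\|\sigma_pb\|_{\bo}^2,\qquad\gamma_p=\|\sigma_pQ_1b\|_\Gamma^2.
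\]
We get a tempered limit $b_\infty$ for which $m_1(D)b_\infty$ is not zero but vanishes for $y_1>0$. This is impossible, since $m_1(D)b_\infty$ has a compactly supported Fourier transform and is therefore real analytic.
\end{proof}

\subsection{Proof of Proposition~\ref{pr_edge}}
(a) Let $\varphi\in C_0^\infty(-T,T)$ be equal to $1$ on $[0,T']$, and set $z_k=\varphi w_k\in\mathcal Z$. The norms $\|z_k\|_*$ are bounded, and $\|z_k\|_{\bo}\to0$. By \eqref{close}, $\|z_k-\varphi u_k\|_*\to0$. Since $\partial_\nu u_k=0$, Lemma~\ref{lem_hyp} and \eqref{hypu} give
\begin{equation}\label{zk}
\|Q_2\partial_\nu z_k\|_{\bo}\to0,\qquad\|Q_1z_k-\varphi u_k\|_{H^1(\partial M)}\to0.
\end{equation}
Apply \eqref{e1} and \eqref{e2} to the parts of $z_k$ with $h<h_0$, and sum the squares. The remaining part has bounded frequency, so its contribution tends to zero. We get
\[
\limsup_{k\to\infty}\|\langle D_t\rangle Q_1z_k\|_\Gamma\le C(\eps+R^{-1}),
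\]
with $C$ independent of $\eps$ and $R$. Hence this limit is zero.

To treat the tangential derivatives, apply the inequality $\|\nabla'a\|^2_{L^2(\Gamma)}\le C\|a\|_{L^2(\Gamma)}\|a\|_{H^2(\bo)}$ for each fixed $\tau$. Since $|D'|\le|\tau|$ on the range of $Q_1$, it gives
\[
\|\nabla'Q_1z_k\|^2_\Gamma\le C\|\langle D_t\rangle Q_1z_k\|_\Gamma\,\|\langle D_t\rangle Q_1z_k\|_{\bo}\to0.
\]
So $Q_1z_k\to0$ in $H^1(\R\times\Gamma)$, and \eqref{zk} proves (a).

(b) By density, we may assume that $f_k\in C_0^\infty(\Omega_0)$. The operator $\K$ depends continuously in norm on $\chi\in L^1$. It is therefore enough to prove the claim with $\chi$ replaced by a function in $C_0^\infty(0,T)$ with integral one. Let $d=\min(T,\dist(\Omega_0,\bo))$, and choose $\chi_0\in C_0^\infty(0,d)$ with integral one. Define $\phi\in C_0^\infty(0,T)$ by $\phi'=\chi_0-\chi$. Since $K(t)f=f$ for $t<d$,
\[
f-\K f=\int\phi'(t)K(t)f\dd t\in H_Z.
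\]

Let $e\in H_Z$ with $\|e\|=1$, and let $w$ now be the Zaremba wave with data $(e,0)$. Set $z=\varphi w$, where $\varphi\in C_0^\infty(\R)$ equals $1$ near $\supp\phi$. Then $\|z\|_*\le C$, and $(K(t)f,e)=(\mathbf u(t),\mathbf w(t))_{\mathcal H_N}$. Integration by parts using \eqref{wave} shows that
\[
\int_ML(\phi u_t,w)=-\int\phi'(t)\,(\mathbf u(t),\mathbf w(t))_{\mathcal H_N}\dd t.
\]
With $b_k=\phi\,\partial_tu_k|_{\partial M}$, we obtain from \eqref{green} and \eqref{hypu}
\[
(f_k-\K f_k,e)=-(b_k,\partial_\nu z)_{\partial M}=-(Q_1b_k,Q_1\partial_\nu z)_{\partial M}+o(1),
\]
uniformly in $e$.

The sequence $b_k$ is bounded in $L^2$ and tends to zero in $H^{-1}$. Moreover, $\|Q_1b_k\|_\Gamma\to0$, by the assumption and \eqref{hypu}. Split the last pairing by frequency. The parts with $h\ge h_0$ and with $|\tau|<1$ contribute $o(1)$. For $h<h_0$, use \eqref{e3} and Lemma~\ref{lem_hyp} on $\Gamma\cup E_R$, and \eqref{e1} on its complement. Summing by the Cauchy--Schwarz inequality, we get
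\[
\limsup_{k\to\infty}\|f_k-\K f_k\|\le C(\eps+R^{-1}).
\]
Since $\eps$ and $R$ are arbitrary, this proves (b).\qed

\section{Stability without contraction in a non-convex domain}

One might expect Theorem~\ref{thm_iff} to hold in every smooth domain. It does not.

\begin{theorem}\label{thm_ex}
For every $\ell>6$, there are a smooth simply connected domain $\Omega\subset\R^2$ and a disk $\Omega_0\Subset\Omega$ with the following properties, for $P=-\Delta$ and $\Gamma=\bo$. The problem is stable in time $6$. For every $T\le\ell$ and every weight $\chi$, we have $\|\K_0^m\|=1$ for all $m$.
\end{theorem}

The domain contains a line which grazes the wall from below, from above, and again from below. That contact from both sides can replace geometric control was discovered by Burq and G\'erard \cite{BG20} for rough dampings on the torus. We need a version for a finite time, and prove it directly. Contraction fails because some nearby rays reflect exactly twice, in quick succession, and the two changes of sign cancel.

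\begin{proof}
(i) \emph{The domain.} Denote the coordinates by $(x,y)$ and their duals by $(\xi,\eta)$. Let $\Omega_0$ be the disk of radius $1/4$ centered at the origin. Set $I_1=[-4,-3]$, $I_2=[-2,-1]$ and $I_3=[1,2]$. Take a smooth domain
\[
\Omega=\{|x|<\ell,\ \alpha(x)<y<\beta(x)\}\Supset\Omega_0,\qquad-1\le\alpha\le0\le\beta\le1,
\]
such that in $(-\ell,\ell)$, $\alpha$ vanishes exactly on $I_1\cup I_3$, and $\beta$ exactly on $I_2$.

We also prescribe the lower wall to the right of $I_1$. We require that $\alpha'(-3+d)=-\tan\vartheta(d)<0$ for $0<d<3$. With $d_j=8^{-j}$ and $\theta_j=e^{-j^2}$, we take, for large $j$,
\[
\vartheta=3\theta_j\ \text{ on }[d_j,2.9d_j],\qquad\vartheta=\theta_j\ \text{ on }[3d_j,5d_j].
\]
In the gaps, $\vartheta$ is an affinely rescaled copy of a fixed monotone smooth step. All derivatives of $\vartheta$ tend to zero as $d\to0$, so $\alpha$ is smooth at $x=-3$.

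\smallskip
(ii) \emph{There is no contraction.} Fix $T'<T\le\ell$. Consider the ray through the origin and the point of the lower wall with $d=4d_j$. Its angle with the $x$-axis is $\sigma_j=O(d_j\theta_j)=o(\theta_j)$. For large $j$, it does not meet $\bo$ for $0\le x\le T'$.

Going left from the origin, the ray passes below $I_2$. Since $\alpha$ is decreasing on $(-3,0)$, it first meets the wall at $d=4d_j$. After that, it climbs at the angle $2\theta_j+\sigma_j$. At $d=3d_j$, its height above the wall is $(1+o(1))\theta_jd_j$. By $d=2.9d_j$, this height has changed by at most $(0.1+o(1))\theta_jd_j$. It then decreases at the rate $(1+o(1))\theta_j$. So the second reflection occurs for $d_j<d<2.9d_j$, and the ray leaves it at the angle $4\theta_j-\sigma_j$. This exceeds all remaining values of $\vartheta$. Hence, for large $j$, there are no further reflections up to length $T'$.

The two reflections are transversal and $O(d_j)$ apart. Apply Lemma~\ref{lem_go}, and let first $j\to\infty$ and then $T'\to T$. We see that $1$ is in the spectrum of $\K_0$.

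\smallskip
(iii) \emph{Reduction to free waves.} Assume that \eqref{stab} fails for $T=6$. Then there are real $f_k\in H_D(\Omega_0)$ with $\|f_k\|=1$ and $\Lambda f_k\to0$ in $H^1$. By \eqref{uniq}, $f_k\wk0$. Let $u_k^0$ be the wave in $\R^2$ with data $(f_k,0)$, and set $e_k=1_\Omega\partial_tu_k-\partial_tu_k^0$. This function is odd in $t$ and vanishes near $t=0$. Given $F\in C_0^\infty((0,6)\times\R^2)$, solve $\Box\zeta=F$ in $\R^{1+2}$ with $\zeta=0$ for $t\ge6$. Green's formula gives
\[
\int e_kF=-\int_{(0,6)\times\bo}\partial_t\Lambda f_k\;\partial_\nu\zeta.
\]
By Tataru's trace theorem \cite[Theorem~2]{Ta98}, the conormal derivative of a free wave on a compact part of a smooth time-like hypersurface is bounded in $L^2$ by the energy norm; see also \cite{CHT}. Duhamel's formula then gives $\|\partial_\nu\zeta\|_{L^2((0,6)\times\bo)}\le C\|F\|_{L^2}$. Hence $e_k\to0$ in $L^2$ for $|t|<6$. In particular,
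\begin{equation}\label{ext}
\partial_tu_k^0\to0\quad\text{in }L^2\big((-6,6)\times(\R^2\setminus\Omega)\big).
\end{equation}

Let $U(t)=e^{-\mathrm it|D|}$ and $\psi_k=|D|f_k$, so that $2\mathrm i\,\partial_tu_k^0=(U(t)-U(-t))\psi_k$. A subsequence of $\psi_k$ has a defect measure $\mu$ of mass one, carried by $S^*\bar\Omega_0$. By \eqref{ext} and Egorov's theorem, the segment of length $12$ centered at any point of $\supp\mu$, in the corresponding direction, lies in $\bar\Omega$. Since $|y|\le1$ in $\bar\Omega$, the projection of that segment to the $x$-axis covers $[-5,5]$. On the segment, $y\ge0$ at $x=-3$ and at $x=1$, while $y\le0$ at $x=-1$. So it lies on the $x$-axis, and
\[
\supp\mu\subset\{|x|\le1/4,\ y=0,\ \eta=0\}.
\]

Write $\psi_k=\psi_k^++\psi_k^-$ according to the sign of $\xi$. Since $\psi_k$ is real, $\|\psi_k^\pm\|^2_{L^2}=1/2$. The part $U(t)\psi_k^+-U(-t)\psi_k^-$ of $2\mathrm i\,\partial_tu_k^0$ concentrates on $\{|x-t|\le1/4,\ y=0\}$. The other part concentrates on $\{|x+t|\le1/4,\ y=0\}$. Let $J_i$ be the interval of length $1/4$ with the same center as $I_i$. For $t\in J_i$, the first set lies over the interior of $I_i$, and the second one is disjoint from the strip over $I_i$.

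Let $1_\pm$ be the characteristic function of $\{\pm y>0\}$. It commutes with the projection onto $\xi>0$. Thus \eqref{ext} implies
\begin{equation}\label{three}
\int_{J_1\cup J_3}\|1_-U(t)\psi_k^+\|_{L^2}^2\dd t+\int_{J_2}\|1_+U(t)\psi_k^+\|_{L^2}^2\dd t\to0.
\end{equation}

\smallskip
(iv) \emph{A problem in one dimension.} Take the Fourier transform in $x$. The mass of $\hat\psi_k^+$ in $\{|\eta|>\xi\}$, and in any bounded set, tends to zero. So we can choose $\xi=\lambda_k\to\infty$ for which the normalized slices still satisfy \eqref{three} and have mass $o(1)$ in $|\eta|>\lambda_k$. Discard that mass, and dilate $y$ by $\lambda_k^{1/2}$. We get unit vectors $g_k\in L^2(\R)$, with $\hat g_k$ supported in $|\eta|\le\lambda_k^{1/2}$. They satisfy \eqref{three} with $U(t)\psi_k^+$ replaced by $V_k(t)g_k$, where
\[
V_k(t)=e^{-\mathrm it\omega_k(D)},\qquad\omega_k(\eta)=(\lambda_k^2+\lambda_k\eta^2)^{1/2}-\lambda_k\longrightarrow\eta^2/2.
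\]
Choose times $t_i\in J_i$, depending on $k$, at which the three integrands tend to zero. We may assume that they converge. Let $s=t_2-t_1\in[1,3]$. Uniformly in $0\le m\le1$,
\begin{equation}\label{hankel}
(m(D)g_k,g_k)=\big(1_-\,m(D)V_k(s)\,1_+V_k(t_1)g_k,\;V_k(t_2)g_k\big)+o(1).
\end{equation}

The norm of $1_-m(D)V_k(s)1_+$ is at most the $L^1(-\infty,0)$ norm of the kernel
\[
\frac1{2\pi}\int e^{\mathrm i(y\eta-s\omega_k(\eta))}m(\eta)\dd\eta.
\]
Take $m=m_0(\eta/R)$, with $m_0\in C_0^\infty(1/2,2)$ and $1\le R\le2\lambda_k^{1/2}$. On the support of $m$ we have $\omega_k'\ge R/C$, $|\omega_k''|\le1$ and $|\omega_k'''|\le C/R$. Two integrations by parts bound the kernel by $CR^{-1}(|y|+R)^{-2}$ for $y<0$. So the norm is $O(R^{-2})$. Now insert in \eqref{hankel} the sum over $R\ge R_0$ of the terms of a dyadic partition of unity. We get
\[
\limsup_{k\to\infty}\int_{\eta>2R_0}|\hat g_k|^2\dd\eta\le CR_0^{-2}.
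\]
The same argument with $t_2$, $t_3$ in place of $t_1$, $t_2$ gives this bound for $\eta<-2R_0$.

Hence there is a fixed $m\in C_0^\infty(\R)$, $0\le m\le1$, for which \eqref{hankel} is at least $1/2$ for large $k$. For that $m$, the operators $1_-m(D)V_k(s)1_+$ converge in the Hilbert--Schmidt norm. Therefore $V_k(t_1)g_k$ does not tend weakly to zero. Since $V_k(t)\to e^{-\mathrm itD^2/2}$ strongly, locally uniformly in $t$, a subsequence of $g_k$ has a weak limit $g_\infty\ne0$. By \eqref{three}, the Schr\"odinger wave $e^{-\mathrm itD^2/2}g_\infty$ vanishes on $J_1\times(-\infty,0)$. By Holmgren's theorem, it vanishes on $J_1\times\R$, so $g_\infty=0$. This contradiction proves stability in time $6$.
\end{proof}

\begin{remark}
By step (iii), every ray from $\bar\Omega_0$ in this example touches $\bo$ for some $|t|<6$. So the word ``non-diffractive'' cannot be removed from Definition~\ref{def_gcc} in Theorem~\ref{thm_main}. By Theorem~\ref{thm_strong}, the series \eqref{series} nevertheless converges to $f$ for each $f\in H_D(\Omega_0)$ and each $T\ge6$.
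\end{remark}

\end{document}
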